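\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\too}{\longrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem*{corollaryintro}{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
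\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Arakelov inequalities and isolated critical points]{Arakelov inequalities for fibrations with isolated critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fibered surface, the Bogomolov--Miyaoka--Yau inequality bounds the relative canonical class in terms of the number of critical points. We prove an inequality of this kind in every dimension. Earlier higher-dimensional inequalities charge each singular fiber a multiple of the volume of a whole fiber, whereas in ours an isolated critical point on an $n$-fold contributes only $n^n$ times its Milnor number. We also show that a fibration with nodal fibers from an $n$-fold of general type to the projective line has at least $2n+3$ singular fibers. Both results come from local bounds for the poles of iterated Kodaira--Spencer maps on a cyclic cover.
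\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X\to B$ be a semistable family of curves of genus $g\ge 2$ over a curve of genus $b\ge 1$, with smooth total space. Suppose that it has $s$ singular fibers, with $\delta$ nodes in total. There are two classical upper bounds for its relative canonical class:
\begin{align}
K_{X/B}^2 &\;\le\; (2b-2)(2g-2)+3\delta, \label{eq:BMY}\\
K_{X/B}^2 &\;\le\; (2b-2+s)(2g-2). \label{eq:Vojta}
\end{align}
The first is a reformulation of the Bogomolov--Miyaoka--Yau inequality, and the second is Vojta's canonical class inequality \cite{Voj88}. In \eqref{eq:BMY} the contribution of a singular fiber is local and independent of $g$.

The second inequality has been extended to higher dimension. Viehweg and Zuo \cite{VZ06} bounded the slopes of subsheaves of pluricanonical direct images, and Lu, Tan and Zuo \cite{LTZ17} obtained
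\begin{equation}\label{eq:LTZ}
\vol(K_{X/B})\;\le\;\tbinom n2\,(2b-2+s)\,\vol(K_F)
\end{equation}
for nonisotrivial semistable families of minimal varieties $F$ of dimension $n-1$. For pairs and for bases of higher dimension, see \cite{KT,She26,Ara26}. In these results the singular fibers enter through a logarithmic boundary on the base, so that a fiber with a single node costs a multiple of $\vol(K_F)$. For ordinary Hodge bundles one can do better by taking the local monodromy into account \cite{Pet00,JZ02,GGK09}, but in general their degrees do not determine the volume. The problem addressed in this paper is to extend \eqref{eq:BMY} to all dimensions.

\subsection{The canonical class inequality}

Let $f\colon X\to B$ be a fibration from a smooth complex projective variety of dimension $n\ge 2$ to a curve of genus $b$, and let $F$ be a smooth fiber. If $f$ has finitely many critical points, we denote by
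\[
\delta\;:=\;\sum_{x\in X}\dim\,\cO_{X,x}\Big/\Big(\frac{\partial f}{\partial x_1},\dots,\frac{\partial f}{\partial x_n}\Big)
\]
the sum of their Milnor numbers. For a real number $a$ we put $a^+:=\max\{a,0\}$.

\begin{maintheorem}
If $f$ has finitely many critical points, then
\[
\vol(K_{X/B})\;\le\;\tbinom n2\,(2b-2)^+\,\vol(K_F)\;+\;n^n\,\delta .
\]
\end{maintheorem}

No assumption of minimality or semistability is needed. The statement that we actually prove, Theorem~\ref{thm:volume}, also allows fibers with nonisolated singularities, and it contains \eqref{eq:LTZ} as a special case.

For $n=2$ we get \eqref{eq:BMY} with $4$ in place of $3$, so the constant $n^n$ is not optimal in that case, and we do not determine the optimal constant in higher dimension. It cannot be smaller than $n!$, see Example~\ref{ex:product}. If $X$ is a ball quotient and $b\ge1$, then replacing $n^n$ by $(n+1)^{n-1}$ turns the inequality into an equality, see Example~\ref{ex:ball}.

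\begin{corollaryintro}
Suppose that $X$ is of general type and that $f$ has finitely many critical points.
\begin{enumerate}
\item If $b\le 1$, then $\delta\ge\vol(K_X)/n^n$.
\item If $b\ge 1$ and $n=3$, then $\vol(K_X)\le -27\,c_3(X)$.
\end{enumerate}
\end{corollaryintro}

The first part is a quantitative form of the theorem of Viehweg and Zuo \cite{VZ01} that such a fibration cannot be smooth. The second should be compared with the inequality with constant $18$ proved in \cite{LTZ17} for smooth families of minimal surfaces of general type.

\subsection{The number of singular fibers}

We say that $f$ is \emph{nodal} if all its critical points are nondegenerate. A fiber may contain any number of them.

Szpiro asked how few singular fibers a family over $\bbP^1$ can have. For nontrivial semistable families of curves of positive genus, Beauville \cite{Bea81} proved $s\ge 4$, and Tan \cite{Tan95} improved this to $s\ge5$ in genus at least two. One has $s\ge 6$ if the surface has nonnegative Kodaira dimension, and $s\ge7$ if it is of general type \cite{TTZ05,LTZ18}. In higher dimension with $\kappa(X)\ge 0$, the bound is $s\ge3$ for arbitrary fibrations \cite{VZ01}, and $s\ge 2+4/(n-1)$ for nonisotrivial semistable families of minimal varieties \cite{LTZ18}. For nodal fibrations we obtain a bound that grows with the dimension:

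\begin{theoremintro}\label{thm:A}
Let $f$ be nodal with $s$ singular fibers. Then
\[
\vol(K_{X/B})\;\le\;\Big(\tbinom n2\,(2b-2)^+ +\tfrac n2\, s\Big)\vol(K_F).
\]
If $B=\bbP^1$, then moreover
\[
s\;\ge\;\begin{cases}
2n-1 & \text{if $K_{X/B}$ is big},\\
2n+2 & \text{if $\kappa(X)\ge 0$},\\
2n+3 & \text{if $X$ is of general type}.
\end{cases}
\]
\end{theoremintro}

Thus for nodal fibers the coefficient of $s$ in \eqref{eq:LTZ} can be divided by $n-1$. For surfaces the last two bounds are the numbers $6$ and $7$ above. We do not know whether they are attained for $n\ge3$.

\subsection{Bases of higher dimension}

If the family extends over a larger base, then the genus of $B$ can be replaced by an invariant of that base. We write $\mu_{\max}$ for the largest Harder--Narasimhan slope of a vector bundle on a curve.

\begin{theoremintro}\label{thm:B}
Let $\cX\to S$ be a morphism of smooth varieties with $\dim\cX-\dim S=n-1$. Suppose that $f\colon X\to B$ is its base change along a morphism $B\to S$, and that $f$ has finitely many critical points. Then
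\[
\vol(K_{X/B})\;\le\; n(n-1)\,\mu_{\max}(\Omega^1_S|_B)^+\,\vol(K_F)\;+\;n^n\,\delta .
\]
\end{theoremintro}

For instance, let $S$ be projective and not uniruled, and let $B$ be a general complete intersection of sufficiently ample divisors. Then $\Omega^1_S|_B$ is nef by Miyaoka's theorem \cite{Miy87}, so $\mu_{\max}(\Omega^1_S|_B)\le K_S\cdot B$. If $K_S$ is numerically trivial, the first term vanishes and we get $\vol(K_{X/B})\le n^n\delta$, however large the genus of $B$ may be. If $S$ is an abelian variety, this holds for every curve as in the theorem.

\subsection{Slopes and poles}

Let $\fj\subset\cO_X$ be the Jacobian ideal of $f$. The main theorem follows by counting sections from the next result, in which the critical locus is arbitrary (see Theorem~\ref{thm:slope}):

\begin{theoremintro}\label{thm:C}
For $m\ge1$, every line bundle $M\subset f_*\big(\fj^{nm}\cdot\omega_{X/B}^{\otimes m}\big)$ satisfies
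\[
\deg M\;\le\; m\,(n-1)\,(b-1)^+ .
\]
\end{theoremintro}

In other words, pluricanonical forms that vanish sufficiently along the critical locus behave as if $f$ were smooth. The factor $n$ in the exponent of $\fj$ is optimal by Example~\ref{ex:product}.

The frame of the proof is the method of Viehweg and Zuo \cite{VZ01,VZ06}: one extracts a root of a pluricanonical form and applies to it the iterated Higgs field of the resulting cover. In their argument the $q$-th iterate may have a pole of order $q$ at each singular fiber. Our contribution is to bound these poles more precisely. We show that they disappear if the form lies in $\fj^{nm}$. For this we twist the Koszul complex of $df$ by the exceptional divisor of the blowup of $\fj$, a device familiar from Skoda's theorem \cite{EL99}. At a nodal fiber we show, with no condition on the form, that there is no pole for $q\le n/2-1$ and that the order of the pole never exceeds one.

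\subsection{Conventions and notation}

We work over the complex numbers, and varieties are integral. A \emph{fibration} is a surjective morphism with connected fibers from a smooth projective variety to a smooth projective curve. The volume of a line bundle $L$ on a projective variety of dimension $n$ is $\vol(L)=\limsup_m n!\,h^0(L^m)/m^n$, and it extends to $\bbQ$-divisors by homogeneity. Finite subsets of a curve are viewed as reduced divisors. Throughout, $d:=n-1$ is the dimension of the fibers.

\section{Hodge bundles and relative differentials}

This section recalls two families of short exact sequences. The first defines the Higgs field of a semistable fibration, and the second is its counterpart without logarithmic poles.

\subsection{The Higgs field}\label{sec:higgs}

Let $g\colon Y\to C$ be a fibration with $\dim Y=n$. Suppose that $g$ is smooth outside a finite set $\Theta\subset C$ and that $\Gamma:=g^*\Theta$ is a reduced simple normal crossing divisor. Then the sheaves
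\[
\Omega^j_g\;:=\;{\textstyle\bigwedge^j}\big(\Omega^1_Y(\log\Gamma)/g^*\omega_C(\Theta)\big)
\]
are locally free and fit in exact sequences
\begin{equation}\label{eq:log-sequence}
0\too g^*\omega_C(\Theta)\otimes\Omega_g^{j-1}\too\Omega^j_Y(\log\Gamma)\too\Omega^j_g\too0 .
\end{equation}
For $0\le q\le d$ put $\cE^q:=R^qg_*\Omega_g^{d-q}$, and let $\cE:=\bigoplus_q\cE^q$. The connecting homomorphisms of \eqref{eq:log-sequence} define the $\cO_C$-linear \emph{Higgs field}
\[
\varphi\colon\quad\cE^q\too\cE^{q+1}\otimes\omega_C(\Theta).
\]
The following is the only input from Hodge theory that we need.

\begin{fact}\label{fact:simpson}
The sheaves $\cE^q$ are locally free, and every coherent subsheaf $\cG\subset\cE$ with $\varphi(\cG)\subset\cG\otimes\omega_C(\Theta)$ has $\deg\cG\le0$.
\end{fact}

Indeed, by Steenbrink \cite{Ste76} the pair $(\cE,\varphi)$ is the graded of the canonical extension of the variation of Hodge structures $R^dg_*\mathbb{C}$ on $C\smallsetminus\Theta$, whose local monodromy is unipotent. By Simpson \cite{Sim90} such a Higgs bundle is polystable of degree zero; see also \cite{VZ06}.

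It is enough to check the hypothesis on $\cG$ over a dense open subset of $C$. Indeed, the saturation of $\cG$ then satisfies it everywhere, and saturating does not decrease the degree.

\subsection{Relative differentials}

Let $f\colon X\to B$ be a fibration, and let $\Omega^j_{X/B}$ be the $j$-th exterior power of its sheaf of K\"ahler differentials.

\begin{lemma}\label{lem:koszul}
Over any open subset of $B$ above which $f$ has finitely many critical points, the sequences
\begin{equation}\label{eq:kahler-sequence}
0\too f^*\omega_B\otimes\Omega^{j-1}_{X/B}\too\Omega^j_X\too\Omega^j_{X/B}\too0
\end{equation}
are exact for $1\le j\le n$, and the one for $j=n$ identifies $\Omega^d_{X/B}$ with $\fj\cdot\omega_{X/B}$.
\end{lemma}

\begin{proof}
At an isolated critical point the partial derivatives of $f$ form a regular sequence. So the Koszul complex $(\Omega^\bullet_X,\,df\wedge-)$ is exact in degrees $<n$, and the image of its last differential is $\fj\cdot\omega_X$. Both claims follow since $\Omega^j_{X/B}=\Omega^j_X/df\wedge\Omega_X^{j-1}$.
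\end{proof}

\section{The slope inequality}\label{sec:slope}

We now prove a slope inequality in which each singular fiber can be treated in one of three ways: as a logarithmic boundary, as a nodal fiber, or by a vanishing condition along its critical locus.

\subsection{Statement of the main result}\label{sec:statement}

Let $f\colon X\to B$ be a fibration with $\dim X=n\ge2$. Fix two disjoint finite sets $\Sigma,\Lambda\subset B$, possibly empty, such that
\begin{itemize}
\item the divisor $\Delta:=f^{-1}(\Sigma)_{\mathrm{red}}$ has simple normal crossings, and
\item all critical points of $f$ above $\Lambda$ are nondegenerate.
\end{itemize}
The first condition can always be achieved by blowing up $X$ above $\Sigma$. Put
\[
N\;:=\;\omega_B(\Sigma)\qquad\text{and}\qquad L\;:=\;\omega_X(\Delta)\otimes f^*N^{-1}.
\]
If the fibers above $\Sigma$ are reduced, then $L=\omega_{X/B}$.

From now on $\fj\subset\cO_X$ denotes the ideal of the zero scheme of $f^*N\to\Omega^1_X(\log\Delta)$. Away from $\Delta$ this is the Jacobian ideal. Near $\Delta$ it is trivial: for a local coordinate $t$ at a point of $\Sigma$, the form $f^*(dt/t)$ has a nonzero residue along each component of the fiber. Let $\fa\subset\cO_X$ be the ideal which is trivial along $f^{-1}(\Lambda)$ and equal to $\fj$ elsewhere.

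\begin{theorem}\label{thm:slope}
Let $m\ge1$, and let $M$ be a line bundle on $B$ with a nonzero morphism $M\to f_*(\fa^{nm}\cdot L^m)$. Then there is an integer $u\in\{1,\dots,n\}$ such that
\[
u\cdot\frac{\deg M}{m}\;\le\;\binom u2\big(2b-2+|\Sigma|\big)+\Big(u-\frac n2\Big)^{\!+}|\Lambda| .
\]
\end{theorem}

For $\Sigma=\Lambda=\varnothing$ this gives Theorem~\ref{thm:C}.

\subsection{Structure of the proof}\label{sec:structure}

Let $\sigma\ne0$ be the section of $\fa^{nm}\cdot L^m\otimes f^*M^{-1}$ given by the hypothesis. The first step is to extract a root of it.

\begin{lemma}\label{lem:cover}
There are a fibration $g\colon Y\to C$, a finite morphism $\beta\colon C\to B$ and a generically finite surjective morphism $\pi\colon Y\to X$ with $f\circ\pi=\beta\circ g$ that have the following properties:
\begin{enumerate}
\item There are a line bundle $A$ on $C$ with $A^m\simeq\beta^*M$ and a section $\eta$ of $\pi^*L\otimes g^*A^{-1}$ with $\eta^m=\pi^*\sigma$.
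\item We have $\fj\cdot\cO_Y=\cO_Y(-E)$ for an effective divisor $E$.
\item All ramification indices of $\beta$ above $\Lambda$ are even.
\item All fibers of $g$ are reduced simple normal crossing divisors.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick a rational function on $B$ with simple zeros at the points of $\Lambda$ and at one further point. Adjoining a $2m$-th root of it gives a cover $B_0\to B$ of degree $2m$ that satisfies (3). The pullback of $M$ to $B_0$ has degree divisible by $m$, hence it has an $m$-th root. Form the cyclic cover of $X\times_BB_0$ given by an $m$-th root of $\sigma$, choose an irreducible component that dominates $X$, blow up the ideal generated by $\fj$, and resolve singularities. We obtain a smooth projective variety $Y_0$ over $B_0$ that satisfies (1), (2) and (3).

These properties are preserved under further generically finite covers. So we can conclude by applying semistable reduction \cite{KKMS} to the Stein factorization of $Y_0\to B_0$.
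\end{proof}

Fix a finite set $\Theta\subset C$ that contains the critical values of $g$, the ramification points of $\beta$, and the preimages of $\Sigma$, of $\Lambda$ and of the critical values of $f$. We are then in the setting of Section~\ref{sec:higgs}, and $E$ is supported on $\Gamma=g^*\Theta$.

Over $C^\circ:=C\smallsetminus\Theta$ we have $\pi^*L=\pi^*\Omega^d_{X/B}$ and $\beta^*N=\omega_C$. The pullback of relative forms $\pi^*\Omega^d_{X/B}\to\Omega^d_g$ is generically an isomorphism, so it sends $\eta$ to a nonzero section $\eta_0$ of $\cE^0\otimes A^{-1}$ on $C^\circ$. By iterating the Higgs field we get sections
\[
\eta_q\;:=\;\varphi^q(\eta_0)\;\in\;H^0\big(C^\circ,\;\cE^q\otimes A^{-1}\otimes\beta^*N^q\big),\qquad 0\le q\le d.
\]
We view $\eta_q$ as a rational section of the vector bundle $\cE^q\otimes A^{-1}\otimes\beta^*N^q$ on $C$. The second step is to bound its poles:

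\begin{proposition}\label{prop:poles}
Let $y\in\Theta$, and let $r$ be the ramification index of $\beta$ at $y$.
\begin{enumerate}
\item If $\beta(y)\notin\Lambda$, then $\eta_q$ is regular at $y$.
\item If $\beta(y)\in\Lambda$, then the pole of $\eta_q$ at $y$ has order at most $r\,(q+1-n/2)^+$.
\item If $\beta(y)\in\Lambda$, then the pole of $\eta_q$ at $y$ has order at most $r$.
\end{enumerate}
\end{proposition}

This is proved in Sections~\ref{sec:blowup} and~\ref{sec:nodal}. We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
Put $\varepsilon_q:=\min\{1,(q+1-n/2)^+\}$. The divisor $\varepsilon_q\,\beta^*\Lambda$ is integral by Lemma~\ref{lem:cover}(3). Let $u\in\{1,\dots,n\}$ be the integer such that $\eta_q\neq0$ exactly for $q<u$. By Proposition~\ref{prop:poles}, for $q<u$ the section $\eta_q$ gives an embedding
\[
\cG^q\;:=\;A\otimes\beta^*N^{-q}\otimes\cO_C(-\varepsilon_q\,\beta^*\Lambda)\;\hookrightarrow\;\cE^q .
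\]
The subsheaf $\cG^0\oplus\dots\oplus\cG^{u-1}\subset\cE$ is preserved by $\varphi$ over $C^\circ$, so its degree is at most zero by Fact~\ref{fact:simpson}. After division by $\deg\beta$, this says
\[
u\cdot\frac{\deg M}{m}-\binom u2\deg N-(\varepsilon_0+\dots+\varepsilon_{u-1})\,|\Lambda|\;\le\;0 .
\]
Finally, $\varepsilon_q=(q+1-n/2)^+-(q-n/2)^+$, and hence $\varepsilon_0+\dots+\varepsilon_{u-1}=(u-n/2)^+$.
\end{proof}

\subsection{The Koszul complex on the blowup}\label{sec:blowup}

By the definition of $E$, the morphism $g^*\beta^*N\to\pi^*\Omega^1_X(\log\Delta)$ factors through a nowhere vanishing morphism to the vector bundle
\[
\cW\;:=\;\pi^*\Omega^1_X(\log\Delta)\otimes\cO_Y(-E).
\]
So the quotient $\cQ:=\cW/g^*\beta^*N$ is locally free of rank $d$, with
\[
\det\cQ\;=\;\pi^*L\otimes\cO_Y(-nE),
\]
and we have exact sequences
\begin{equation}\label{eq:W-sequence}
0\too g^*\beta^*N\otimes{\textstyle\bigwedge^{j-1}}\cQ\too{\textstyle\bigwedge^j}\cW\too{\textstyle\bigwedge^j}\cQ\too0 .
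\end{equation}
Since $\pi^{-1}(\Delta)\subset\Gamma$, the pullback of forms gives a morphism $\cW\to\Omega^1_Y(\log\Gamma)$. On the subbundle $g^*\beta^*N$ it is induced by the natural map $\beta^*N\to\omega_C(\Theta)$. Hence we obtain a morphism of exact sequences from \eqref{eq:W-sequence} to \eqref{eq:log-sequence}. Over $C^\circ$ we have $\cQ=\pi^*\Omega^1_{X/B}$, and there the map $\det\cQ\to\Omega^d_g$ is the one used to define $\eta_0$.

In the three proofs that follow, $U\subset C$ is a small affine neighborhood of $y$ with $U\cap\Theta=\{y\}$. We trivialize $A$ and $\beta^*N$ on $U$ and put $Y_U:=g^{-1}(U)$.

\begin{proof}[Proof of Proposition~\ref{prop:poles}(1)]
Near the fiber over $\beta(y)$ we have $\fa=\fj$. So on $Y_U$ the section $\eta^m=\pi^*\sigma$ vanishes along $nmE$, and therefore $\eta$ vanishes along $nE$. Thus $\eta\in H^0(Y_U,\det\cQ)$. Applying $q$ successive connecting homomorphisms of \eqref{eq:W-sequence}, we get a class in $H^q(Y_U,\bigwedge^{d-q}\cQ)$. Its image in
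\[
H^q(Y_U,\Omega_g^{d-q})\;=\;H^0(U,\cE^q)
\]
agrees with $\eta_q$ on $U\smallsetminus\{y\}$, by the functoriality of connecting homomorphisms.
\end{proof}

\subsection{Poles at nodal fibers}\label{sec:nodal}

Suppose now that $p:=\beta(y)$ lies in $\Lambda$. Let $t$ be a local coordinate on $B$ at $p$. Near the fiber over $p$, the divisor $\Delta$ is empty and $\fj$ is the reduced ideal of the critical points. Viewed as a function on $X$, the coordinate $t$ lies in $\fj^2$.

\begin{proof}[Proof of Proposition~\ref{prop:poles}(2)]
We work on $Y_U$. Let $x_1,\dots,x_n$ be local coordinates centered at a critical point, and let $w$ be a local equation of $E$ at a point above it. Then $\pi^*x_i=w\,v_i$ for regular functions $v_i$, so
\[
\pi^*dx_i\;=\;w\,\Big(dv_i+v_i\,\frac{dw}{w}\Big).
\]
Here $dw/w$ is a section of $\Omega^1_Y(\log\Gamma)$ because $E$ is supported on $\Gamma$. It follows that $\cW$ maps into $\Omega^1_Y(\log\Gamma)(-2E)$, and hence $\bigwedge^j\cQ$ maps into $\Omega^j_g(-2jE)$.

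Now view $\eta$ as a section of $(\det\cQ)(nE)$. Apply $q$ connecting homomorphisms of the sequences \eqref{eq:W-sequence} twisted by $\cO_Y(nE)$, and then the map above for $j=d-q$. Since $n-2(d-q)=2q+2-n$, we obtain a class in
\[
H^q\big(Y_U,\;\Omega_g^{d-q}((2q+2-n)E)\big)
\]
that restricts to $\eta_q$ over $U\smallsetminus\{y\}$. From $t\in\fj^2$ we get $2E\le r\,g^*y$ on $Y_U$. Therefore
\[
(2q+2-n)E\;\le\;k\,g^*y\qquad\text{for}\qquad k:=r\,(q+1-n/2)^+,
\]
and $k$ is an integer since $r$ is even. By the projection formula, $\eta_q$ extends to a section of $\cE^q(ky)$ on $U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poles}(3)]
Choose an affine neighborhood $V\subset B\smallsetminus\Sigma$ of $p$ that contains no other critical value of $f$, on which $t$ is regular and $dt$ trivializes $N$. We may assume that $\beta(U)\subset V$ and that $\beta^*N$ is trivialized by $\beta^*dt$. Put $X_V:=f^{-1}(V)$. By Lemma~\ref{lem:koszul} we have
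\[
t\;\in\;H^0(X_V,\fj)\;=\;H^0(X_V,\Omega^d_{X/B}\otimes L^{-1}).
\]
Applying $q$ connecting homomorphisms of the sequences \eqref{eq:kahler-sequence} twisted by $L^{-1}$, we get a class
\[
\xi_q\;\in\;H^q(X_V,\Omega^{d-q}_{X/B}\otimes L^{-1}).
\]
The inverse image $\pi^{-1}$ of sheaves of abelian groups is exact. Pulling back forms and multiplying by $\eta$ defines on $Y_U$ a morphism of exact sequences from $\pi^{-1}$ of these twisted sequences to \eqref{eq:log-sequence}. The induced maps
\[
H^q(X_V,\Omega^{d-q}_{X/B}\otimes L^{-1})\too H^q(Y_U,\Omega_g^{d-q})\;=\;H^0(U,\cE^q)
\]
are therefore compatible with the connecting homomorphisms. They send $\xi_0=t$ to $(\beta^*t)\,\eta_0$. Since $\varphi$ is $\cO_C$-linear, they send $\xi_q$ to a section that agrees with $(\beta^*t)\,\eta_q$ on $U\smallsetminus\{y\}$. So $(\beta^*t)\,\eta_q$ is regular at $y$, and the claim follows because $\beta^*t$ vanishes to order $r$ there.
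\end{proof}

\section{From slopes to volumes}

In this section we deduce the main theorem and Theorem~\ref{thm:A}, and we test the constants on two examples. We keep the notation of Section~\ref{sec:statement} and fix a smooth fiber $F=f^{-1}(p_0)$ with $p_0\notin\Sigma$, so that $L|_F\simeq\omega_F$.

\subsection{Counting sections}

For every line bundle $H$ on $X$ and every rational number $a\ge0$ we have
\begin{equation}\label{eq:subtract-fibers}
\vol(H)\;\le\;\vol(H-aF)+n\,a\vol(H|_F).
\end{equation}
Indeed, the normal bundle of $F$ is trivial. Removing one copy of $F$ at a time therefore gives $h^0(mH)\le h^0(mH-maF)+ma\cdot h^0(F,mH|_F)$ whenever $ma$ is an integer.

\begin{lemma}\label{lem:count}
Suppose that $\cO_X/\fa$ has finite length $\delta$. Let $a_0\ge0$ be such that $\deg M\le m\,a_0$ for all $m\ge1$ and all line bundles $M\subset f_*(\fa^{nm}\cdot L^m)$. Then
\[
\vol(L)\;\le\;n\,a_0\vol(K_F)+n^n\delta .
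\]
\end{lemma}

\begin{proof}
At each point of its zero locus, $\fa$ is generated by a regular sequence of length $n$. Hence $\cO_X/\fa^{nm}$ has length
\[
\delta\cdot\binom{nm+n-1}{n}\;=\;n^n\delta\cdot\frac{m^n}{n!}+O(m^{n-1}).
\]
Let $a>a_0$ be rational, and let $m$ be such that $ma$ is an integer. The hypothesis applied to $M=\cO_B(ma\,p_0)$ shows that no nonzero section of $L^m(-maF)$ lies in $\fa^{nm}\cdot L^m(-maF)$. So $h^0(L^m(-maF))$ is at most the length above, which gives $\vol(L-aF)\le n^n\delta$. Now use \eqref{eq:subtract-fibers} and let $a$ tend to $a_0$.
\end{proof}

\begin{theorem}\label{thm:volume}
Suppose that $f$ has finitely many critical points outside $f^{-1}(\Sigma\cup\Lambda)$, and let $\delta$ be the sum of their Milnor numbers. Then
\[
\vol(L)\;\le\;\Big(\tbinom n2\big(2b-2+|\Sigma|\big)^++\tfrac n2\,|\Lambda|\Big)\vol(K_F)\;+\;n^n\delta .
\]
\end{theorem}

\begin{proof}
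For $1\le u\le n$ we have $(u-n/2)^+\le u/2$. So by Theorem~\ref{thm:slope}, the hypothesis of Lemma~\ref{lem:count} holds with
\[
a_0\;=\;\tfrac{n-1}{2}\big(2b-2+|\Sigma|\big)^++\tfrac12\,|\Lambda| .\qedhere
\]
\end{proof}

The main theorem is the case $\Sigma=\Lambda=\varnothing$.

\begin{proof}[Proof of the corollary to the main theorem]
If $b\le1$, then $\vol(K_X)\le\vol(K_{X/B})\le n^n\delta$, which proves (1). If $b\ge1$, then \eqref{eq:subtract-fibers} with $a=2b-2$ and the main theorem give
\[
\vol(K_X)\;\le\;\tbinom{n+1}2(2b-2)\vol(K_F)+n^n\delta .
\]
Moreover, $\delta$ is the degree of the top Chern class of $\Omega^1_X\otimes f^*\omega_B^{-1}$, which means that
\begin{equation}\label{eq:euler}
(-1)^nc_n(X)\;=\;(2b-2)\,(-1)^{n-1}c_{n-1}(F)+\delta .
\end{equation}
For $n=3$ the fiber $F$ is a surface of general type. The Bogomolov--Miyaoka--Yau inequality for its minimal model gives $\vol(K_F)\le3c_2(F)$. Hence
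\[
\vol(K_X)\;\le\;18\,(2b-2)\,c_2(F)+27\,\delta\;\le\;-27\,c_3(X).\qedhere
\]
\end{proof}

\subsection{Nodal fibrations}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\Sigma=\varnothing$, and let $\Lambda$ be the set of critical values. Then $\fa=\cO_X$, and the volume bound is Theorem~\ref{thm:volume}.

Now let $B=\bbP^1$, and let $a>0$ be a rational number such that some multiple of $K_{X/B}-aF$ has a nonzero section. By Theorem~\ref{thm:slope} there is an integer $u\in\{1,\dots,n\}$ with
\[
u\,(u-1+a)\;\le\;(u-n/2)^+\,s .
\]
The left-hand side is positive, so $u>n/2$. A product of two consecutive integers is nonnegative, so we also have
\begin{align*}
u(u-1)-(2n-2)(u-n/2)&\;=\;(u-n)(u-n+1)\;\ge\;0,\\
u(u+1)-(2n+2)(u-n/2)&\;=\;(u-n)(u-n-1)\;\ge\;0 .
\end{align*}
If $K_{X/B}$ is big, then any small $a>0$ will do, and the first line gives $s>2n-2$. Next recall that $K_{X/B}\sim K_X+2F$. If $\kappa(X)\ge0$, then we can take $a=2$, and the second line gives $s\ge2n+2$. If $X$ is of general type, then we can take some $a>2$, and the second line gives $s>2n+2$.
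\end{proof}

\subsection{Examples}

\begin{example}\label{ex:product}
Let $B$ be an elliptic curve. For $i=1,\dots,n$ let $h_i\colon C_i\to B$ be a double cover with nonempty ramification divisor $R_i$, and consider the fibration
\[
f\;=\;h_1+\dots+h_n\colon\quad X\;=\;C_1\times\dots\times C_n\too B .
\]
Its critical points are nondegenerate and form the set $R_1\times\dots\times R_n$. Since $R_i$ is a canonical divisor of $C_i$, we get $\vol(K_{X/B})=n!\,\delta$.

The sum $D$ of the pullbacks of the $R_i$ is an ample canonical divisor with multiplicity $n$ at every critical point. For a rational number $0<c<n$ and a small rational $a>0$, write
\[
K_{X/B}-aF\;\sim_{\bbQ}\;\tfrac cn\,D+\big((1-\tfrac cn)D-aF\big).
\]
The second summand is ample. So for sufficiently divisible $m$, the sheaf $f_*(\fj^{cm}\cdot\omega_{X/B}^{\otimes m})$ contains a line bundle of degree $ma>0$. Thus Theorem~\ref{thm:C} fails if the exponent $nm$ is replaced by $cm$.
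\end{example}

\begin{example}\label{ex:ball}
Let $X$ be a smooth compact ball quotient, and suppose that $f\colon X\to B$ is a fibration with finitely many critical points. By Hirzebruch proportionality, the rational total Chern class of $\Omega^1_X$ is $(1+h)^{n+1}$, where $K_X=(n+1)h$. It restricts on $F$ to the total Chern class of $\Omega^1_F$. So \eqref{eq:euler} becomes
\[
(n+1)\,h^n\;=\;(2b-2)\tbinom{n+1}2\,h^{n-1}\!\cdot F+\delta .
\]
Multiplying by $(n+1)^{n-1}$ and using $K_{X/B}^n=K_X^n-n(2b-2)K_F^{n-1}$, we obtain
\[
K_{X/B}^n\;=\;\tbinom n2(2b-2)\,K_F^{n-1}+(n+1)^{n-1}\delta .
\]
The left-hand side is $\vol(K_{X/B})$ whenever $K_{X/B}$ is nef. This is the case here: $K_{X/B}$ is relatively ample, so a large multiple of it is generated by its direct image, and that direct image is nef by Kawamata's semipositivity theorem \cite{Kaw82}.
\end{example}

\section{Bases of higher dimension}

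To prove Theorem~\ref{thm:B} we use the same cover as before, but we let the Kodaira--Spencer map take values in the cotangent bundle of $S$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $\Sigma=\Lambda=\varnothing$. By Lemma~\ref{lem:count} it suffices to show that every line bundle $M\subset f_*(\fj^{nm}\cdot\omega_{X/B}^{\otimes m})$ satisfies
\begin{equation}\label{eq:goal}
\deg M\;\le\;m\,(n-1)\,\mu_{\max}(\Omega^1_S|_B)^+ .
\end{equation}
We use the notation of Sections~\ref{sec:structure} and~\ref{sec:blowup}. Put $\cF^q:=R^qg_*\bigwedge^{d-q}\cQ$, and let $\rho\colon\cF^q\to\cE^q$ be the map induced by the pullback of forms. As $\eta$ vanishes along $nE$, it defines a morphism $A\to\cF^0$, whose composite with $\rho$ is $\eta_0\ne0$.

Let $\cN$ be the pullback of $\Omega^1_S$ to $C$. Since $f$ is a base change of $\cX\to S$, we have an exact sequence
\[
0\too g^*\cN\too\pi^*(\Omega^1_\cX|_X)\too\pi^*\Omega^1_{X/B}\too0 .
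\]
The first map is injective because its source is locally free and it is generically injective for reasons of rank. By construction, $\cQ$ is a subsheaf of $\pi^*\Omega^1_{X/B}=\pi^*\Omega^1_X/g^*\beta^*\omega_B$. Let $\widetilde\cW$ be its preimage in $\pi^*(\Omega^1_\cX|_X)$. Then
\[
0\too g^*\cN\too\widetilde\cW\too\cQ\too0
\]
is an exact sequence of vector bundles, and it maps to the sequence \eqref{eq:W-sequence} for $j=1$.

The quotient of $\bigwedge^j\widetilde\cW$ by the image of $\bigwedge^2g^*\cN\otimes\bigwedge^{j-2}\widetilde\cW$ is an extension of $\bigwedge^j\cQ$ by $g^*\cN\otimes\bigwedge^{j-1}\cQ$. Since $g^*\cN$ maps into a line bundle in $\cW$, this extension maps to \eqref{eq:W-sequence} and hence to \eqref{eq:log-sequence}. Its connecting homomorphisms
\[
\tau\colon\quad\cF^q\too\cF^{q+1}\otimes\cN
\]
therefore satisfy $\varphi\circ\rho=(\rho\otimes\iota)\circ\tau$, where $\iota\colon\cN\to\omega_C(\Theta)$ is the natural map.

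Let $\cG^q\subset\cE^q$ be the image of the morphism $A\otimes(\cN^\vee)^{\otimes q}\to\cF^q\to\cE^q$ obtained by iterating $\tau$. The compatibility above shows that $\bigoplus_q\cG^q$ is preserved by $\varphi$, and we have $\cG^0\neq0$. By Fact~\ref{fact:simpson}, there is some $q\le n-1$ for which $\cG^q$ is nonzero of slope at most zero.

In characteristic zero, tensor products and finite pullbacks of semistable bundles on curves are semistable. So every nonzero locally free quotient of $A\otimes(\cN^\vee)^{\otimes q}$ has slope at least
\[
\deg A-q\,\mu_{\max}(\cN)\;=\;\deg\beta\cdot\Big(\frac{\deg M}m-q\,\mu_{\max}(\Omega^1_S|_B)\Big).
\]
Applying this to $\cG^q$ gives \eqref{eq:goal}.
\end{proof}

\end{document}
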